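\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\domi}{\preccurlyeq}
\newcommand{\bm}{\beta_{\mathrm{mon}}}
\newcommand{\ee}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Monotonicity of the Ising energy field]{Stochastic monotonicity of the Ising energy field and its failure on $\Z^d$}
\author{Claude}
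\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The energy field of the Ising model is the set of edges on which the two spins agree. On certain finite graphs it is known not to be stochastically increasing in the inverse temperature. We prove that it is stochastically increasing at low temperature on every transitive graph of superlinear growth. On $\Z^d$, for every $d\ge2$, we prove that monotonicity fails at high temperature and at the critical point. It sets in only at a threshold strictly above $\beta_c$, which is of order $(\log d)/d$.

In high dimension, even the probability that the origin lies in an infinite cluster of plus spins is not increasing in $\beta$. This gives a negative answer to a question of Georgii, H\"aggstr\"om and Maes. We also show that the double random current is in general neither monotone nor positively associated.
\end{abstract}

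\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite graph and let $\beta\ge0$. The \emph{Ising model} gives to $\sigma\in\{\pm1\}^V$ the weight
\[
\exp\Big(\beta\sum_{e\in E}\sigma_e\Big),\qquad\text{where }\sigma_e:=\sigma_u\sigma_v\text{ for }e=(uv).
\]
When $G$ is infinite we use the plus state, denoted by $\P_\beta$, with expectation $\la\cdot\ra_\beta$. The \emph{energy field} is the percolation configuration
\[
\xi:=\{e\in E:\sigma_e=1\},
\]
and its law is denoted by $\en_\beta$. The clusters of $\xi$ are the spin clusters.

Raising $\beta$ favours the edges of $\xi$, so it is natural to ask whether $\en_\beta\domi\en_{\beta'}$ for $\beta\le\beta'$, where $\domi$ is stochastic domination. Cammarota \cite{Cam} obtained monotonicity for a restricted class of observables. H\"aggstr\"om \cite{Hag} showed that the full statement is false on some finite graphs, and Klausen \cite{Kla} gave related counterexamples for the loop $O(1)$ model and the single random current. Recently, Cahen and Sep\'ulveda \cite{CS} restored monotonicity on all graphs by intersecting $\xi$ with an independent Bernoulli percolation, and found the best universal parameter for this thinning.

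These counterexamples live on graphs built for the purpose, and they leave open what happens on a lattice. There, Garet, Marchand and Marcovici \cite{GMM} had to work without a monotone coupling in their study of the contours on $\Z^2$. Georgii, H\"aggstr\"om and Maes \cite[Section 6.5]{GHM} posed the open problem of deciding whether the probability of plus percolation on $\Z^d$ increases with $\beta$. For the spins themselves the answer is known: plus states at distinct temperatures are never comparable on $\Z^d$ \cite{LS}, nor on any amenable graph of bounded degree, while they are ordered at low temperature on nonamenable graphs of bounded degree \cite{RS}.

In this paper we study the energy field on lattices without any thinning. It turns out that monotonicity has a threshold of its own, different from the critical point.

\subsection{Monotonicity at low temperature}

Our first result says that a Peierls bound is enough for monotonicity. In contrast with the case of the spins, amenability plays no role.

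\begin{theorem}[Monotonicity at low temperature]\label{t.low}
Let $G$ be infinite, connected and locally finite. Assume that, for every $n$, each vertex is separated from infinity by at most $K^n$ minimal edge cutsets of size $n$. Then
\[
\en_\beta\domi\en_{\beta'}\qquad\text{whenever}\qquad 2\log K+8\le\beta\le\beta'.
\]
\end{theorem}

Easo, Severo and Tassion \cite{EST} proved that such a $K$ exists if and only if, for Bernoulli percolation with some parameter $p<1$, the probabilities that the vertices belong to an infinite cluster are bounded away from zero. By \cite{DGRSY}, the theorem therefore applies to every transitive graph of superlinear growth, and in particular to $\Z^d$ for $d\ge2$.

\subsection{Failure of monotonicity on $\Z^d$}

Let $\beta_c(d)$ be the critical point on $\Z^d$, and define
\[
\bm(d):=\inf\{b\ge0:\ \en_\beta\domi\en_{\beta'}\text{ for all }b\le\beta\le\beta'\}.
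\]

\begin{theorem}[Threshold for monotonicity]\label{t.threshold}
For every $d\ge2$,
\[
\beta_c(d)<\bm(d)<\infty.
\]
Moreover, there is a universal constant $C$ such that, as $d\to\infty$,
\[
\Big(\frac14-o(1)\Big)\frac{\log d}{d}\le\bm(d)\le C\,\frac{\log d}{d}.
\]
\end{theorem}

Recall that $\beta_c(d)\sim1/(2d)$, so the ratio of the two thresholds diverges. At high temperature the failure is complete. Write $H(p)=-p\log p-(1-p)\log(1-p)$, and set
\[
s_2:=\frac{\log 2}4,\qquad s_d:=\frac{2d-3}{2d-1}\,H\Big(\frac{d-2}{2d-3}\Big)\quad\text{for }d\ge3.
\]

\begin{theorem}[Incomparability at high temperature]\label{t.high}
Let $d\ge2$ and $0\le\beta<\beta'<s_d/d$. Then $\en_\beta$ and $\en_{\beta'}$ are not stochastically comparable. For $d\ge6$, this covers all pairs $0\le\beta<\beta'\le\beta_c(d)$.
\end{theorem}

One might hope that the failure only concerns artificial events. The next theorem shows that it affects the percolation probability, and answers the question of \cite{GHM} in the negative.

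\begin{theorem}[Plus percolation is not monotone]\label{t.perco}
Let $\theta^+(\beta)$ be the $\P_\beta$-probability that the origin of $\Z^d$ belongs to an infinite cluster of plus spins. Define $\beta_1<\beta_2$ by $\tanh\beta_1=1/(2d)$ and $\tanh\beta_2=1/(2d-1)$. For all sufficiently large $d$,
\[
\theta^+(\beta_1)>\theta^+(\beta_2).
\]
\end{theorem}

We do not decide whether $\theta^+$ is monotone in small dimensions, nor whether the last sentence of Theorem \ref{t.high} extends to $d\le5$.

\subsection{The double random current}

The models obtained by thinning in \cite{CS} are related by duality to the sourceless double random current. Its monotonicity and FKG property were left open in \cite{Kla}. The FKG inequality is generally believed to fail (see \cite[Section 3.2]{DLQ}), but, as noted in \cite[Section 3]{AHL}, it had not been ruled out.

\begin{theorem}[Double random current]\label{t.drc}
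For every $\beta>0$ there is a finite simple planar graph on which the trace of the sourceless double random current at $\beta$ does not satisfy the FKG inequality, and on which the probability of some increasing event has a negative derivative at $\beta$.
\end{theorem}

\subsection{Ideas of the proofs and organization}

For Theorem \ref{t.low} we cannot use Holley's criterion, since a single edge of $\xi$ cannot be changed on its own. We prove instead a Russo-type inequality in which a whole minimal cutset is removed at once. The errors come from switching a cutset between two independent copies, and each error is expressed through removals of the same kind as in the main term. The argument is purely algebraic, so it needs no geometric connectivity of cutsets. It is given in Section \ref{s.low}, for the high-temperature structures of \cite{CS}.

Section \ref{s.lattice} uses two obstructions. The first is that flipping a finite set turns a cut whose edges all disagree into one whose edges all agree. Monotonicity then bounds the response of the energy to forcing spins to be equal. We show that this bound is violated by a long segment at the critical point, and by the neighbourhood of one vertex in high dimension. The second obstruction is that a configuration with only two spin clusters has just one energy field strictly above it, and there are exponentially many such configurations. Section \ref{s.drc} proves Theorem \ref{t.drc} by a direct computation.

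\section{A new inequality for high-temperature structures}\label{s.low}

Let $E$ be a finite set. Following \cite{CS}, a \emph{high-temperature structure} on $E$ is a subgroup $\F$ of $(\mathcal P(E),\Delta)$. For $x>0$, let $\mu_x$ be the probability measure on $\F$ with $\mu_x(\eta)\propto x^{|\eta|}$.

A \emph{circuit} is a minimal nonempty element of $\F$. Every element of $\F$ is a disjoint union of circuits. Fix a total order on the circuits in which smaller circuits come first. For $e\in\eta\in\F$, let $c(e,\eta)$ be the first circuit that contains $e$ and is contained in $\eta$. Then
\begin{equation}\label{e.min}
|c(e,\eta)|\le|U|\qquad\text{for all }U\in\F\text{ with }e\in U\subset\eta.
\end{equation}
For $f:\F\to\mathbb R$, set $\nabla_ef(\eta):=f(\eta)-f(\eta\setminus c(e,\eta))$ if $e\in\eta$, and $\nabla_ef(\eta):=0$ otherwise.

\begin{theorem}\label{t.russo}
Assume that, for some $a\in(0,1]$ and all $e\in E$,
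\begin{equation}\label{e.peierls}
\sum_{\text{circuits }\gamma\ni e}\big(\exp(2a)\,x^{1/4}\big)^{|\gamma|}\le\frac a3.
\end{equation}
Then every increasing function $f$ satisfies
\begin{equation}\label{e.russo}
\cov_{\mu_x}(f,|\eta|)\ge\frac14\sum_{e\in E}\mu_x[\nabla_ef].
\end{equation}
In particular, $\mu_{x_1}\domi\mu_{x_2}$ whenever $0<x_1\le x_2\le x$.
\end{theorem}

We need a standard counting bound of Koteck\'y--Preiss type \cite{KP}. A \emph{family} is a set of circuits carrying labels in $\{1,2,3\}$, where the same circuit may appear with several labels. It is \emph{connected} if its intersection graph is connected. We write $\|\C\|$ for the sum of the sizes of the members of a family $\C$.

\begin{lemma}\label{l.tree}
Under \eqref{e.peierls}, for every $g\in E$,
\[
\sum_{\C}\|\C\|\,x^{\|\C\|/4}\le\exp(-1),
\]
where the sum runs over the connected families that cover $g$.
\end{lemma}

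\begin{proof}
Let $z=\exp(a)x^{1/4}$. Let $S_k$ be the maximum over $g$ of $\sum z^{\|\C\|}$, taken over the connected families covering $g$ with at most $k$ members. Remove from such a family a member $\gamma\ni g$. What remains splits into connected families, which cover distinct edges of $\gamma$. Hence
\[
S_{k+1}\le\max_g\ 3\sum_{\gamma\ni g}z^{|\gamma|}(1+S_k)^{|\gamma|}.
\]
Since $S_0=0$, induction and \eqref{e.peierls} give $S_k\le a$ for all $k$. We conclude using $\|\C\|\le a^{-1}\exp(a\|\C\|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.russo}]
We may assume that there is a circuit, so that $x<1$. Write $\mu=\mu_x$ and $I=\sum_e\mu[\nabla_ef]$. Let $\eta,\eta'$ be independent with law $\mu$. Then
\[
\cov_\mu(f,\mathbf 1_{e\in\eta})=\E[f(\eta);\,e\in\eta\setminus\eta']-\E[f(\eta);\,e\in\eta'\setminus\eta].
\]
When $e\in\eta\Delta\eta'$, put $\gamma:=c(e,\eta\Delta\eta')$. The map $(\eta,\eta')\mapsto(\eta\Delta\gamma,\eta'\Delta\gamma)$ preserves $\eta\Delta\eta'$ and $|\eta|+|\eta'|$. It is therefore a measure-preserving involution exchanging the two events above; this is the switching idea of \cite{GHS}. In the first expectation, write $f=\nabla_ef+(f-\nabla_ef)$ and apply the involution to the second summand. With $\gamma':=c(e,\eta\Delta\gamma)$, we get
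\begin{equation}\label{e.split}
\cov_\mu(f,\mathbf 1_{e\in\eta})=\mu(e\notin\eta)\,\mu[\nabla_ef]-\E\big[f(\eta)-f\big((\eta\Delta\gamma)\setminus\gamma'\big);\,e\in\eta'\setminus\eta\big].
\end{equation}

\begin{claim}\label{c.error}
The sum over $e\in E$ of the last expectation in \eqref{e.split} is at most $\exp(-1)I$.
\end{claim}

Removing a given circuit is injective, so $\mu(e\in\eta)\le\sum_{\text{circuits }c\ni e}x^{|c|}\le1/3$. The claim thus gives $\cov_\mu(f,|\eta|)\ge(2/3-\exp(-1))I\ge I/4$. The domination follows because $x\partial_x\mu_x[f]=\cov_{\mu_x}(f,|\eta|)$ and because \eqref{e.peierls} remains true when $x$ decreases.
\end{proof}

\begin{proof}[Proof of Claim \ref{c.error}]
Fix $(e,\eta,\eta')$ with $e\in\eta'\setminus\eta$. We update two configurations $\alpha,\alpha'\in\F$ and a family $\C$, starting from $\alpha=\eta$, $\alpha'=\eta'$ and $\C=\emptyset$. An edge is \emph{marked} if it is $e$ or if it is covered by $\C$. To \emph{clean} means to repeat the following step until $\alpha\cup\alpha'$ has no marked edge. Take the first marked edge $g\in\alpha\cup\alpha'$, for a fixed order of $E$.
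\begin{itemize}
\item If $g\in\alpha'$, delete $c(g,\alpha')$ from $\alpha'$ and add it to $\C$ with label $2$.
\item Otherwise, delete $c(g,\alpha)$ from $\alpha$ and add it to $\C$ with label $1$.
\end{itemize}
The procedure is as follows: clean; add $\gamma$ to $\C$ with label $3$ and clean; add $\gamma'$ to $\C$ with label $3$ and clean.

The first step lists $c(e,\eta')$. Since $\gamma$ and $\gamma'$ contain $e$, from then on $\C$ is connected and covers $e$. At any time, write $U=\eta\setminus\alpha$, $U'=\eta'\setminus\alpha'$ and $R=|U|+|U'|$. We check that
\begin{equation}\label{e.4R}
\|\C\|\le4R\qquad\text{at all times.}
\end{equation}
After the first cleaning, $U\cup U'$ is disjoint from $\alpha\cup\alpha'$. So $U\Delta U'$ is an element of $\F$ that contains $e$ and is contained in $\eta\Delta\eta'$, and \eqref{e.min} gives $|\gamma|\le R$. After the second cleaning, $\alpha\cap\gamma=\emptyset$. So $e\in U\Delta\gamma\subset\eta\Delta\gamma$, and \eqref{e.min} gives $|\gamma'|\le|U|+|\gamma|\le2R$. As $R$ never decreases, \eqref{e.4R} follows.

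At the end, $\alpha$ is a subset of $\eta$ that avoids $\gamma$ and $\gamma'$. Hence $\alpha\subset(\eta\Delta\gamma)\setminus\gamma'$. Since $f$ is increasing, telescoping gives
\[
f(\eta)-f\big((\eta\Delta\gamma)\setminus\gamma'\big)\le\sum_{\text{steps with label }1}\nabla_gf(\alpha),
\]
where $g$ and $\alpha$ are recorded just before the step.

Multiply by $\mu(\eta)\mu(\eta')$ and sum over $(e,\eta,\eta')$. The data $(\alpha,\alpha',g,\C,e)$ just before a step determine $\eta$, $\eta'$ and the step. The family $\C$ is connected and covers both $g$ and $e$, so there are at most $\|\C\|$ choices for $e$. Finally, by \eqref{e.4R},
\[
\mu(\eta)\mu(\eta')=\mu(\alpha)\mu(\alpha')\,x^R\le\mu(\alpha)\mu(\alpha')\,x^{\|\C\|/4}.
\]
The total is therefore at most
\[
\sum_{g}\sum_{\alpha}\mu(\alpha)\nabla_gf(\alpha)\sum_{\alpha'}\mu(\alpha')\sum_{\C\text{ covering }g}\|\C\|\,x^{\|\C\|/4},
\]
and Lemma \ref{l.tree} concludes.
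\end{proof}

\begin{proof}[Proof of Theorem \ref{t.low} and of the upper bounds in Theorem \ref{t.threshold}]
Exhaust $V$ by finite sets $\Lambda$ whose complements have no finite component. With plus boundary conditions outside $\Lambda$, the complement of $\xi$ is the edge boundary $\partial S$ of the set $S\subset\Lambda$ of minus spins. Its law is $\mu_x$ with $x=\exp(-2\beta)$ and $\F=\{\partial S:S\subset\Lambda\}$.

If $\partial S$ is a circuit, then $S$ is connected and $V\setminus S$ has no finite component. Indeed, a proper component of $S$, or a finite component of $V\setminus S$, would be a subset of $\Lambda$ whose boundary is strictly contained in $\partial S$. Thus every circuit through $e$ is a minimal cutset separating an endpoint of $e$ from infinity, and there are at most $2K^n$ such circuits of size $n$. For $\beta\ge2\log K+8$ we have $K\exp(2)x^{1/4}\le1/7$, so \eqref{e.peierls} holds with $a=1$. We conclude by taking complements and letting $\Lambda\uparrow V$.

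On $\Z^d$, a minimal cutset has at least $2d$ edges, and its dual plaquettes form a connected complex \cite{Tim}. Balister and Bollob\'as \cite{BB} proved that at most $(C_0d)^{2n/d}$ finite sets containing a given vertex have a connected boundary of size $n$, where $C_0$ is universal. If $\beta\ge C(\log d)/d$ with $C$ large, then $(C_0d)^{2/d}\exp(2/d)x^{1/4}\le d^{-3/d}$. For $a=1/d$, the sum in \eqref{e.peierls} is then at most $2\sum_{n\ge2d}d^{-3n/d}\le2d^{-5}\le a/3$.
\end{proof}

\begin{remark}
In the range of Theorem \ref{t.low}, the Peierls argument shows that all minus clusters are finite. Plus percolation is then an increasing event for $\xi$, so its probability is nondecreasing in $\beta$ in this range.
\end{remark}

\begin{remark}
When $\F$ is the set of even subgraphs of a finite graph of maximal degree $D$, the circuits are the cycles. Condition \eqref{e.peierls} holds for $x\le(4\exp(2)D)^{-4}$, so the loop $O(1)$ model is monotone in this range. By the description recalled in Section \ref{s.drc}, so are the traces of the single and double random currents.
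\end{remark}

\section{On the energy field of $\Z^d$}\label{s.lattice}

\subsection{Preliminaries}

We write $\ee_1,\dots,\ee_d$ for the unit vectors. We use freely the GKS and FKG inequalities, and the translation invariance and right-continuity in $\beta$ of the plus state \cite{FV}. For $\beta\le\beta_c$ the plus state coincides with the free state and is invariant under spin flip; see \cite{ADS} for $\beta=\beta_c$ and $d\ge3$.

For a finite nonempty set $T\subset\Z^d$ and an edge $e$, define
\[
W_\beta(T):=\P_\beta(\sigma\text{ is constant on }T),\qquad r_\beta(e,T):=\la\sigma_e\mid\sigma\text{ is constant on }T\ra_\beta-\la\sigma_e\ra_\beta.
\]
The conditioning amounts to adding infinite ferromagnetic couplings. By GKS, $r_\beta(e,T)$ is therefore nonnegative and nondecreasing in $T$.

\begin{lemma}\label{l.basic}
Let $S$ and $T\subset T'$ be finite nonempty sets of vertices, and let $D$ be a finite set of edges.
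\begin{enumerate}
\item[(i)] $\P_\beta(\partial S\cap\xi=\emptyset)=\exp(-2\beta|\partial S|)\,\P_\beta(\partial S\subset\xi)$.
\item[(ii)] For $\beta\le\beta'$, one has $\log W_{\beta'}(T)-\log W_\beta(T)\ge\int_\beta^{\beta'}\sum_{e\in D}r_b(e,T)\,db$.
\item[(iii)] For $h\ge0$, the ratios $W_\beta(T')/W_\beta(T)$ and $W_\beta(T)/\la\cosh(h\sum_{u\in T}\sigma_u)\ra_\beta$ are nondecreasing in $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to work in finite volume and pass to the limit. For (i), flip the spins in $S$. For (ii), the derivative of $\log W_\beta(T)$ is $\sum_er_\beta(e,T)$, and all terms are nonnegative.

The first ratio in (iii) is the probability that $\sigma$ is constant on $T'$ in the model where $T$ is contracted. The second, multiplied by $\cosh(h|T|)$, is the probability that $\sigma$ is constant on $T$ when an extra spin is coupled to each vertex of $T$ with strength $h$. Both models are ferromagnetic. The indicator of being constant on a set is a combination of spin products with nonnegative coefficients, so GKS applies.
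\end{proof}

\subsection{No monotonicity at the critical point}

\begin{proposition}\label{p.crit}
Let $d\ge2$. There are arbitrarily small $t>0$ for which $\en_{\beta_c}$ is not dominated by $\en_{\beta_c+t}$.
\end{proposition}

This implies $\bm>\beta_c$. Indeed, monotonicity on $(\beta_c,\infty)$ would extend to $[\beta_c,\infty)$ by right-continuity.

Let $T_n:=\{0,\ee_1,\dots,(n-1)\ee_1\}$ and $M_n:=\sum_{u\in T_n}\sigma_u$, and set
\[
\Gamma(r):=\la\sigma_0\sigma_{r\ee_1}\ra_{\beta_c},\qquad v(n):=\frac1n\la M_n^2\ra_{\beta_c}\le1+2\sum_{r=1}^{n-1}\Gamma(r).
\]
We use the following classical facts, for $d\ge3$.
\begin{enumerate}
\item[(a)] There is $c_0>0$ such that $\la\sigma_0\ra_{\beta_c+t}^2\ge c_0t$ for small $t>0$ \cite{ABF}.
\item[(b)] The function $\Gamma$ is nonincreasing, and $\Gamma(|u|_1)\le\la\sigma_0\sigma_u\ra_{\beta_c}\le\Gamma(|u|_\infty)$ \cite{MMS}. Moreover $\Gamma(r)\le Cr^{2-d}$ by the infrared bound \cite{FSS}. Thus $v(n)=O(\log n)$ for $d=3$, and $v$ is bounded for $d\ge4$.
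\item[(c)] For $h\ge0$, the GHS inequality \cite{GHS} gives $\la\cosh(hM_n)\ra_{\beta_c}\le\exp(h^2nv(n)/2)$.
\item[(d)] Let $\la\cdot\ra$ and $\la\cdot\ra'$ be two ferromagnets with the same couplings, and with fields $h$ and $h'$ such that $|h'|\le h$. Then \cite{Leb}
\[
\la\sigma_u\sigma_w\ra-\la\sigma_u\sigma_w\ra'\ge\big|\la\sigma_u\ra\la\sigma_w\ra'-\la\sigma_w\ra\la\sigma_u\ra'\big|.
\]
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p.crit}]
Assume that $\en_{\beta_c}\domi\en_{\beta_c+t}$ for all $t\in(0,t_0)$. Let $S$ be the set of vertices of $T_n$ with even first coordinate. The edges of $\partial S$ form a connected graph whose vertex set $T'$ contains $T_n$, and $|\partial S|\le2dn$. The event $\{\partial S\cap\xi=\emptyset\}$ is decreasing, so Lemma \ref{l.basic}(i) gives $W_{\beta_c+t}(T')\le\exp(4dnt)W_{\beta_c}(T')$. By Lemma \ref{l.basic}(iii), for all $n$, all $h\ge0$ and all $t<t_0$,
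\begin{equation}\label{e.lip}
\frac{\la\cosh(hM_n)\ra_{\beta_c+t}}{\la\cosh(hM_n)\ra_{\beta_c}}\le\frac{W_{\beta_c+t}(T_n)}{W_{\beta_c}(T_n)}\le\exp(4dnt).
\end{equation}

For $d=2$, take $n=2$. Then \eqref{e.lip} gives $\la\sigma_e\ra_{\beta_c+t}-\la\sigma_e\ra_{\beta_c}=O(t)$, which contradicts the divergence of the specific heat \cite{Ons}. For $d\ge3$ we draw two consequences from \eqref{e.lip}.

\begin{claim}\label{c.large}
If $d\ge3$, there is $c>0$ such that $v(2^k)\ge ck/\log k$ for all large $k$.
\end{claim}

\begin{claim}\label{c.small}
If $d=3$, then $\sum_{k\ge1}v(2^k)/k^2<\infty$.
\end{claim}

For $d\ge4$, the first claim contradicts (b). For $d=3$, the two claims contradict each other because $\sum1/(k\log k)=\infty$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c.large}]
For large $k$, choose
\[
n=2^k,\qquad \ell=2^{k-\lceil3\log_2k\rceil},\qquad t=\frac1{c_0n},\qquad h=\frac\lambda{\sqrt n},\qquad\text{where }\lambda=\frac{4d}{c_0}+2.
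\]
By (a), $\la\sigma_0\ra_{\beta_c+t}\ge n^{-1/2}$. By GKS, all moments of $M_\ell$ are nonnegative and nondecreasing in $\beta$. Keeping three terms of the exponential series,
\[
\la\exp(hM_\ell)\ra_{\beta_c+t}\ge1+\frac\ell n\,u,\qquad u:=\lambda+\frac{\lambda^2}2v(\ell).
\]
Split $T_n$ into $n/\ell$ translates of $T_\ell$. The FKG inequality gives
\[
\log\la\cosh(hM_n)\ra_{\beta_c+t}\ge\frac n\ell\log\Big(1+\frac\ell nu\Big)-\log2\ge u-\frac{\ell u^2}{2n}-\log2.
\]
Here $\ell/n\le k^{-3}$ and $u=O(k)$, so $\ell u^2/n\to0$. Combining this with (c) and \eqref{e.lip},
\[
\lambda+\frac{\lambda^2}2\big(v(\ell)-v(n)\big)-\log2-o(1)\le\frac{4d}{c_0}.
\]
Hence $v(2^k)\ge v(2^{k-\lceil3\log_2k\rceil})+2/\lambda^2$ for all $k\ge k_0$. Starting from $k$, this inequality can be iterated at least $(k-k_0)/\lceil3\log_2k\rceil$ times.
\end{proof}

\begin{proof}[Proof of Claim \ref{c.small}]
By \eqref{e.lip} and Lemma \ref{l.basic}(ii), dividing by $t$ and letting $t\downarrow0$,
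\begin{equation}\label{e.response}
\sum_er_{\beta_c}(e,T_n)\le12n.
\end{equation}
From now on $\beta=\beta_c$. Let $I_R=\{j\ee_1:|j|\le R\}$. For $y=(0,y_2,y_3)\neq0$ and $j\in\Z$, write $y^j=y+j\ee_1$. For a vertex $u$, write $m^R_u=\la\sigma_u\mid\sigma=+1\text{ on }I_R\ra$. By GKS and translation invariance, the increasing limits
\[
\delta_y:=\lim_{R\to\infty}r_{\beta_c}\big((y^jy^{j+1}),I_R\big),\qquad m_y:=\lim_{R\to\infty}m^R_{y^j}
\]
exist and do not depend on $j$. The segment $T_n$ contains $n-2R$ translates of $I_R$. Dividing \eqref{e.response} by $n$, and letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{e.delta}
\sum_y\delta_y\le12.
\end{equation}

We now bound $\delta_y$ from below by telescoping (d) along a line, as Lebowitz and Pfister did for the surface tension \cite{LP}. Let $Y_u$ be the conditional expectation of $\sigma_u$ given the spins in $I_R$. By FKG and flip symmetry, $|Y_u|\le m^R_u$. Apply (d) with plus spins on $I_R$ in one model and arbitrary spins on $I_R$ in the other, and average over the latter. For an edge $(uw)$ disjoint from $I_R$, this gives
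\[
r_{\beta_c}((uw),I_R)\ge\big\la|m^R_uY_w-m^R_wY_u|\big\ra\ge m^R_u\big\la|Y_w-Y_u|\big\ra-|m^R_u-m^R_w|.
\]
Sum over the $L$ edges between $y$ and $y^L$ and let $R\to\infty$. Since $|Y_y-Y_{y^L}|\le2m_y$, for every $r\ge1$ we get
\[
L\delta_y\ge m_y\limsup_{R\to\infty}\big\la|Y_y-Y_{y^L}|\big\ra\ge\frac12\limsup_{R\to\infty}\big\la(Y_y-Y_{y^L})^2\big\ra\ge\frac{\la(\sigma_y-\sigma_{y^L})M_r\ra^2}{2\,r\,v(r)}.
\]
The last step is the Cauchy--Schwarz inequality, as $M_r$ depends only on the spins in $I_R$ when $R\ge r$.

Take $r=2^k$, $L=5r$ and $r/2<|y|_1\le r$. By (b), $\la(\sigma_y-\sigma_{y^L})M_r\ra\ge r(\Gamma(2r)-\Gamma(4r))\ge0$. Thus
\[
\delta_y\ge\frac{(\Gamma(2r)-\Gamma(4r))^2}{10\,v(r)}.
\]
There are at least $r^2$ such points $y$. With $b_k:=2^k(\Gamma(2^{k+1})-\Gamma(2^{k+2}))$, inequality \eqref{e.delta} yields
\begin{equation}\label{e.bk}
\sum_{k\ge0}\frac{b_k^2}{v(2^k)}\le120.
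\end{equation}
The sequence $\varepsilon_j:=2^j\Gamma(2^j)$ is bounded by (b), and $b_k=\varepsilon_{k+1}/2-\varepsilon_{k+2}/4$. Therefore, for some constant $C'$,
\[
v(2^k)\le1+2\sum_{j<k}\varepsilon_j\le C'+8\sum_{j\le k}b_j=:A_k^2.
\]
We have $0\le A_k-A_{k-1}\le8b_k/A_k\le8b_k/\sqrt{v(2^k)}$, which is square-summable by \eqref{e.bk}. Hardy's inequality gives $\sum A_k^2/k^2<\infty$, and the claim follows.
\end{proof}

\subsection{Plus percolation in high dimension}

In this subsection $N=2d$ is large and $t=\tanh\beta\in[1/N,1/(N-1)]$. Let $g$ be the Green function of simple random walk. We use the standard estimates
\[
g(\ee_1)=N^{-1}+3N^{-2}+O(N^{-3}),\qquad \sup_{|u|_1\ge2}g(u)=O(N^{-2}).
\]
Fisher's inequality \cite{Fis} bounds the two-point function of any finite graph by the sum of $t^{|\pi|}$ over the self-avoiding paths $\pi$ between the two points. In particular $\tanh\beta_c\ge1/(N-1)$, so $\beta\le\beta_c$ here.

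Self-avoiding paths are non-backtracking. The generating function of non-backtracking walks is $(1-t^2)(1-tA+(N-1)t^2)^{-1}$, where $A$ is the adjacency operator. At $t=1/(N-1)$ it equals $(1-t)g$. Using this value to bound the paths of length greater than one, we get
\begin{equation}\label{e.edge}
\la\sigma_e\ra_\beta\le t+\frac{N-2}{N-1}\,g(\ee_1)-\frac1{N-1}=t+N^{-2}+O(N^{-3}).
\end{equation}
Similarly, contracting a finite set $X$ that does not contain $w$,
\begin{equation}\label{e.pin}
\la\sigma_w\mid\sigma=+1\text{ on }X\ra_\beta\le\sum_{w'\in X}g(w-w').
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.perco}]
Let $\mathsf C$ be the spin cluster of the origin. By flip symmetry, $\theta^+(\beta)=\frac12(1-\P_\beta(|\mathsf C|<\infty))$ for $\beta\in[\beta_1,\beta_2]$. Let $B$ consist of the origin and its neighbours. By Lemma \ref{l.basic}(i) and GKS,
\begin{equation}\label{e.iso}
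\P_\beta(|\mathsf C|=1)=\exp(-2N\beta)\,W_\beta(B)\ge\exp(-2N\beta)\,2^{-N}.
\end{equation}

\begin{claim}\label{c.iso}
For large $d$, $\ \P_{\beta_2}(|\mathsf C|=1)\ge\big(1+\frac1{3N^2}\big)\P_{\beta_1}(|\mathsf C|=1)$.
\end{claim}

\begin{claim}\label{c.finite}
There is a constant $\kappa$ such that $\P_{\beta_1}(2\le|\mathsf C|<\infty)=O(N^{2\kappa}4^{-N})$.
\end{claim}

By \eqref{e.iso}, the gain in the first claim is at least a constant times $N^{-2}2^{-N}$. This is much larger than the bound in the second claim. Hence $\P_{\beta_2}(|\mathsf C|<\infty)>\P_{\beta_1}(|\mathsf C|<\infty)$ for large $d$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c.iso}]
Write $t=N^{-1}+sN^{-2}$, so that $0\le s\le N/(N-1)$. Condition the spins in $B$ to be $+1$, and let $y=\ee_1+\ee_2$. By GKS, the mean of $\sigma_y$ is at least its value on the following tree.
\begin{itemize}
\item The root $y$ is joined to $y+u$, for each of the $N-2$ vectors $u=\pm\ee_j$ with $j\ge3$.
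\item The vertex $y+u$ is joined to the leaves $\ee_1+u$ and $\ee_2+u$.
\item The root and the leaves receive a field $2\beta$ from their two neighbours in $B$.
\end{itemize}
On a tree, a branch whose top vertex has effective field $h$ transmits the field $\operatorname{artanh}(t\tanh h)$. So $y+u$ has effective field $4t^2+O(t^4)$, and $y$ has effective field $2\beta+(N-2)(4t^3+O(t^5))$. Hence
\[
\la\sigma_y\mid\sigma=+1\text{ on }B\ra_\beta\ge2t+4N^{-2}+O(N^{-3}).
\]
Let $D$ consist of the $N$ edges at the origin and of the $N(N-2)$ edges equivalent to $(\ee_1y)$ under the symmetries fixing the origin. By flip symmetry and \eqref{e.edge},
\begin{align*}
\sum_{e\in D}r_\beta(e,B)&\ge N\big(1-t+O(N^{-2})\big)+N(N-2)\big(t+3N^{-2}+O(N^{-3})\big)\\
&=(N-1)+(N+s+1)+O(N^{-1})=2N+s+O(N^{-1}).
\end{align*}
By \eqref{e.iso} and Lemma \ref{l.basic}(ii),
\[
\log\frac{\P_{\beta_2}(|\mathsf C|=1)}{\P_{\beta_1}(|\mathsf C|=1)}\ge\int_{\beta_1}^{\beta_2}\big(s+O(N^{-1})\big)\,d\beta=\Big(\frac12+o(1)\Big)N^{-2}.\qedhere
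\]
\end{proof}

\begin{proof}[Proof of Claim \ref{c.finite}]
The critical point of site percolation on $\Z^k$ tends to $0$ as $k\to\infty$ \cite{Kes}. Fix $k$ such that, at density $1/10$, the origin of $\Z^k$ lies in an infinite open cluster with probability $\theta>0$. Fix $\kappa\ge3$ with $(1-\theta)^\kappa\le1/16$.

There are at most $N^{2\kappa}$ connected sets $S\ni0$ with $|S|\le\kappa$. For each of them, at least $d-\kappa$ coordinates vanish on all of $S$; call these coordinates \emph{fresh}. It suffices to bound the following two probabilities by $O(4^{-N})$.

First, let $2\le|S|<\kappa$ and consider $\P_{\beta_1}(\mathsf C=S)$. Choose a neighbour $w_0\in S$ of the origin, and let $X=\{\pm\ee_j,\ w_0\pm\ee_j:\ j\text{ fresh}\}$. Then $2N-4\kappa\le|X|\le2N$, and $\sigma$ is constant on $X$ when $\mathsf C=S$. Each vertex of $X$ has exactly one neighbour in $X$. So \eqref{e.pin} is $O(1/N)$ whenever a vertex of $X$ is conditioned on a subset of the others. Revealing the spins of $X$ one at a time,
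\[
\P_{\beta_1}(\mathsf C=S)\le\Big(\frac{1+O(1/N)}2\Big)^{|X|-1}=O(4^{-N}).
\]

Second, let $|S|=\kappa$ and consider $\P_{\beta_1}(S\subset\mathsf C,\ |\mathsf C|<\infty)$. By symmetry, condition the spins of $S$ to be $+1$. Given all other spins, each spin is $+1$ with probability at least $1/(1+\exp(2N\beta_1))\ge1/10$. The plus spins outside $S$ thus dominate site percolation of density $1/10$. Let $\mathbb L\cong\Z^k$ be spanned by $k$ fresh directions. The sets $u+\ee_j+\mathbb L$, for $u\in S$ and $j$ another fresh coordinate, are pairwise disjoint and avoid $S$. If $\mathsf C$ is finite, then no vertex $u+\ee_j$ lies in an infinite plus cluster of its own copy of $\mathbb L$. This has probability at most $(1-\theta)^{\kappa(d-\kappa-k)}=O(4^{-N})$.
\end{proof}

\subsection{Configurations with two clusters}

Let $\Lambda=\{1,\dots,L\}^d$. For $\tau\in\{\pm1\}^\Lambda$, let $\mathsf n(\tau)$ be the number of edges of $\Lambda$ on which $\tau$ disagrees. Define
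\[
Z_L(\beta):=\sum_\tau\exp(-2\beta\mathsf n(\tau)),\qquad\psi(\beta):=\lim_{L\to\infty}L^{-d}\log Z_L(\beta).
\]
By GKS, $\la\sigma_e\ra\ge\tanh\beta$ in every box. Therefore
\begin{equation}\label{e.psi}
\psi(\beta)-\psi(\beta')\le d\int_\beta^{\beta'}(1-\tanh b)\,db<d(\beta'-\beta)\qquad\text{for }0\le\beta<\beta'.
\end{equation}
Say that $\tau$ \emph{has two clusters} if its plus set and its minus set are both nonempty and connected. The next lemma compares exponential rates of increasing events, in the spirit of \cite{LS}.

\begin{lemma}\label{l.two}
Let $0\le\beta<\beta'$ and $\rho>0$. Assume that, for infinitely many $L$, there is a set $\mathcal S$ of configurations with two clusters such that
\[
\min_{\tau\in\mathcal S}\mathsf n(\tau)\ge\rho L^d\qquad\text{and}\qquad\sum_{\tau\in\mathcal S}\exp(-2\beta'\mathsf n(\tau))\ge1.
\]
If $\en_\beta\domi\en_{\beta'}$, then $2\rho(\beta'-\beta)\le\psi(\beta)-\psi(\beta')$.
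\end{lemma}

\begin{proof}
We may assume that $\mathcal S=-\mathcal S$. Let $\mathcal A$ be the event that, on the edges of $\Lambda$, $\xi$ contains the energy field of some $\tau\in\mathcal S$. This event is increasing. It holds exactly when $\sigma$ is constant on both clusters of some $\tau\in\mathcal S$, that is, when $\sigma|_\Lambda$ is constant or belongs to $\mathcal S$. Writing $\Sigma(b)=\sum_{\tau\in\mathcal S}\exp(-2b\,\mathsf n(\tau))$, we get
\[
\P_b(\mathcal A)=\frac{2+\Sigma(b)}{Z_L(b)}\exp(O(L^{d-1})),
\]
where the last factor accounts for the edges leaving $\Lambda$. Now $2+\Sigma(\beta')\le3\Sigma(\beta')$ and $\Sigma(\beta)\ge\exp(2\rho(\beta'-\beta)L^d)\Sigma(\beta')$. Insert these bounds in $\P_\beta(\mathcal A)\le\P_{\beta'}(\mathcal A)$ and let $L\to\infty$.
\end{proof}

To produce configurations with two clusters, we fix the spins on a sparse set of lines. Let
\[
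\varphi(u):=\sum_{j=2}^d(j-1)u_j\pmod{2d-1}.
\]
Every vertex has exactly one neighbour in each class of $\varphi$ other than its own. Call $u\in\Lambda$ \emph{free} if $\varphi(u)\notin\{0,1\}$ and all its coordinates lie in $\{2,\dots,L-1\}$. Call $\tau$ \emph{framed} if
\begin{itemize}
\item $\tau=+1$ on the face $\{u_1=1\}$ and $\tau=-1$ on the face $\{u_1=L\}$;
\item at every other vertex $u$ that is not free, $\tau_u=-1$ if and only if $\varphi(u)=1$.
\end{itemize}
Each vertex that is not free is joined to the face of its own sign by a segment in direction $\ee_1$. Each free vertex has a neighbour of each sign that is not free. So every framed configuration has two clusters. The proportion of vertices that are not free is $2/(2d-1)+o(1)$.

\begin{proof}[Proof of Theorem \ref{t.high}]
The mean of $\sigma_e$ is strictly increasing in $\beta$, so $\en_{\beta'}$ is not dominated by $\en_\beta$. For the other direction, it suffices to find $\exp((s_d-o(1))L^d)$ configurations with two clusters and with $\mathsf n(\tau)=(d/2+o(1))L^d$. Indeed, since $d\beta'<s_d$, Lemma \ref{l.two} then applies with any $\rho<d/2$, and domination would contradict \eqref{e.psi}.

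Let $d\ge3$. Sample a framed configuration as follows. On each line of free vertices in direction $\ee_1$, independently, run the symmetric stationary Markov chain that changes sign with probability $(d-1)/(2d-3)$. The entropy per vertex of $\Lambda$ is $s_d+o(1)$. In direction $\ee_1$, the mean number of disagreeing edges per vertex is $(d-1)/(2d-1)+o(1)$. In the other directions, edges between the classes $0$ and $1$ have density $1/(2d-1)$ and always disagree, and all other edges in the bulk disagree with probability $1/2$. The total is
\[
\frac{d-1}{2d-1}+\frac{d-1}2+\frac1{2(2d-1)}=\frac d2.
\]
By the law of large numbers, the typical samples form the required set.

Let $d=2$ and $L=2m+1$. Take a spanning tree of the $m\times m$ grid formed by the vertices with two even coordinates. Give the sign $+1$ to these vertices and to the midpoints of the edges of the tree, and $-1$ to all others. The plus set is connected, and so is the minus set, by planar duality. Away from the boundary, every edge of $\Lambda$ has exactly one endpoint that is a midpoint, and every midpoint has two neighbours of each sign. Hence $\mathsf n(\tau)=(1+o(1))L^2$. There are at least $2^{(m-1)^2}=\exp((s_2-o(1))L^2)$ spanning trees, since each vertex of the grid outside the first row and column can be joined either to its left or to its lower neighbour.

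Finally, the infrared bound \cite{FSS} gives $d\beta_c\le g(0)/2$. The value $g(0)$ decreases with $d$, and $g(0)<1.118$ for $d=6$ \cite[Section 5.9]{Fin}. On the other hand, $s_d$ increases with $d$ and $s_6>0.562$. So $\beta_c<s_d/d$ for $d\ge6$.
\end{proof}

The next proposition gives the lower bound on $\bm$ in high dimension, and so completes the proof of Theorem \ref{t.threshold}.

\begin{proposition}
Fix $\varepsilon>0$ and let $d$ be large. If $0<\beta\le(\frac14-\varepsilon)(\log d)/d$, then $\en_\beta$ is not dominated by $\en_{\beta'}$ for any $\beta'>\beta$ sufficiently close to $\beta$.
\end{proposition}

\begin{proof}
Let $J=\lfloor d/20\rfloor$ and let $L$ be a multiple of $J$. Choose an integer $m$ such that the configurations with $\mathsf n(\tau)=m$ contribute at least $Z_L(\beta)/(dL^d+1)$ to $Z_L(\beta)$. Along a subsequence, $m/L^d$ converges to some $\rho$. Keeping only these configurations in $Z_L(b)$ gives
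\begin{equation}\label{e.tangent}
\psi(\beta)-\psi(b)\le2\rho(b-\beta)\qquad\text{for all }b\ge0.
\end{equation}
Taking $b=0$ and using \eqref{e.psi} shows that $\rho\le d/2$.

We modify each $\tau$ with $\mathsf n(\tau)=m$ in two steps. First, cut $\Lambda$ into $J$ equal slabs. One of them contains at most $m/J$ disagreeing edges, and we replace $\tau$ there by a chessboard. This increases $\mathsf n$ by an amount between $(10-o(1))L^d$ and $(40+o(1))L^d$. Second, reset the vertices that are not free, so as to obtain a framed configuration. For large $L$, this changes $\mathsf n$ by at most $3L^d$.

Let $\mathcal S$ be the set of resulting configurations. They have two clusters and satisfy $(\rho+6)L^d\le\mathsf n\le m+44L^d$. Only $O(L^d/d)$ spins were overwritten, so each has at most $\exp(O(L^d/d))$ preimages. Hence, for a universal constant $C$,
\[
\sum_{\tau\in\mathcal S}\exp(-2\beta\mathsf n(\tau))\ge\exp\Big(\big(\psi(\beta)-C\beta-C/d-o(1)\big)L^d\Big).
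\]
Allowing minus spins only at even vertices gives $\psi(\beta)\ge\frac12\log(1+\exp(-4d\beta))\ge\frac14d^{-1+4\varepsilon}$. For large $d$ this exceeds $C\beta+C/d$, so the sum above is exponentially large. It remains at least $1$ when $\beta$ is replaced by a slightly larger $\beta'$. If $\en_\beta\domi\en_{\beta'}$, Lemma \ref{l.two} gives $2(\rho+6)(\beta'-\beta)\le\psi(\beta)-\psi(\beta')$, contradicting \eqref{e.tangent}.
\end{proof}

\section{On the double random current}\label{s.drc}

Let $x=\tanh\beta$. On a finite graph, the odd edges of a sourceless current form an even subgraph $\eta$ with law proportional to $x^{|\eta|}$. Given $\eta$, every other edge carries a nonzero current independently with probability $1-\sqrt{1-x^2}$. The trace of the double current is therefore
\[
\omega=\eta\cup\eta'\cup\zeta,
\]
where $\eta,\eta'$ are two such even subgraphs, $\zeta$ is Bernoulli percolation of parameter $x^2$, and the three are independent. As in \cite{Kla}, our graphs consist of parallel paths.

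\begin{proof}[Proof of Theorem \ref{t.drc}]
Join two vertices by three \emph{short} paths of length $\ell\ge2$ and by $n$ \emph{long} paths of length $L\ge2$. Call a path open if all its edges belong to $\omega$. Consider the increasing events
\[
\mathcal A=\{\text{at least two short paths are open}\},\qquad\mathcal B=\{\text{some long path is open}\}.
\]
An even subgraph is a union of an even number of paths. Put $w=x^\ell$. The total weights of the even and odd sets of short paths are $Z_0=1+3w^2$ and $Z_1=3w+w^3$. For the long paths, the ratio of the odd weight to the even weight is
\[
z=\tanh\big(n\operatorname{artanh}(x^L)\big).
\]
Let $a_{ij}$ be the sum of $w^{|I|+|I'|}$ times the conditional probability of $\mathcal A$, over the sets $I,I'$ of short paths used by $\eta,\eta'$ whose sizes have parities $i,j$. Then
\[
\P(\mathcal A)=\Phi(w,z):=\frac{a_{00}+2za_{01}+z^2a_{11}}{(Z_0+zZ_1)^2}.
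\]
A short path outside $I\cup I'$ is open with probability $w^2$. In $a_{00}$, the leading contribution comes from one set of size two and one empty set. In $a_{01}$, the leading contributions come from $(|I|,|I'|)=(0,1)$, $(0,3)$ and $(2,1)$. Thus
\[
a_{00}=6w^2+O(w^4),\qquad a_{01}=(6+1+9)w^3+O(w^5),
\]
and so
\[
\partial_z\Phi(w,0)=\frac{2(a_{01}Z_0-a_{00}Z_1)}{Z_0^3}=-4w^3+O(w^5).
\]
Fix $\ell$ so large that this is negative.

If $\eta$ or $\eta'$ uses an odd number of long paths, then $\mathcal B$ holds. If both use an even number, then $\mathcal B$ fails, independently of the short paths, with probability
\[
\frac{4(1-x^{2L})^n}{\big((1+x^L)^n+(1-x^L)^n\big)^2}=1-z^2.
\]
Hence $\P(\mathcal B)=2zZ_1/Z_0+O(z^2)$ and $\P(\mathcal A\cap\mathcal B)=2za_{01}/Z_0^2+O(z^2)$. This gives
\[
\cov(\mathbf 1_{\mathcal A},\mathbf 1_{\mathcal B})=z\,\partial_z\Phi(w,0)+O(z^2),
\]
where the error depends only on $w$ and $z$. Choose $z_0>0$ such that this covariance and $\partial_z\Phi(w,z)$ are both negative for $0<z\le z_0$.

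Take $n=\lceil z_0x^{-L}/2\rceil$ and let $L\to\infty$. Then $z\to\tanh(z_0/2)\in(0,z_0)$, so the FKG inequality fails for large $L$. Moreover, the derivative of $z$ in $x$ for the fixed graph is $\partial_xz=(1-z^2)nLx^{L-1}/(1-x^{2L})$, which tends to infinity with $L$. Therefore
\[
\frac{d}{dx}\P(\mathcal A)=\ell x^{\ell-1}\,\partial_w\Phi+\partial_xz\;\partial_z\Phi<0
\]
for large $L$.
\end{proof}

\end{document}
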